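\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf The Shape of the Cycle Enumerator\\ of Unimodal Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent
{\bf Abstract: } We refine Thibon's cycle enumerator of unimodal permutations, and use the refinement to prove the unimodality conjecture of Adin, Heged\"us and Roichman for its coefficients, up to finitely many cases.\par}

\section{Introduction}

Rogers \cite{Ro} asked how many unimodal permutations have a prescribed cycle type. After work of Weiss and Rogers \cite{WR} and of Gannon \cite{Ga}, Thibon \cite{Th} answered with an infinite product, together with a $q$-analogue recording the position of the maximum. His formula has been rederived \cite{Fu} and extended to permutations with several peaks \cite{DFH,GZ}. It does not, however, reveal the shape of the distribution of the maximum within a cycle type.

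By \cite{GR}, this distribution is the sequence of hook multiplicities of a higher Lie character. Adin, Heged\"us and Roichman \cite{AHR} proved that it is unimodal for a single cycle, and conjectured that it is always unimodal. They checked this for $n\le15$ and for the types $(r^s)$ with $r\le 40$, $s\le5$. We know of no later progress. Here we add a parameter to the enumerator and use it to prove the conjecture up to finitely many cases. The tools are the Lie superalgebra $\mathfrak{osp}(1|2)$ and local limit theorems.

Let $U_n$ be the set of permutations $\sigma$ such that $\sigma(1)<\dots<\sigma(m)>\dots>\sigma(n)$ for some $m$, and put $k(\sigma)=n-m$. Let $j(\sigma)$ be the number of cycles $C$ of $\sigma$ with $\sigma^{-1}(\max C)>m$. For a partition $\alpha=(1^{a_1}2^{a_2}\cdots)$ of $n$, put $p_\alpha=\prod p_r^{a_r}$ and
\[
u_\alpha(q,z)=\sum_{\sigma\in U_n\ \text{of type}\ \alpha}q^{k(\sigma)}z^{j(\sigma)},
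\qquad u_\alpha(q)=u_\alpha(q,1).
\]
Write $g_r(q)=u_{(r)}(q)=\sum_kg_{r,k}q^k$. These polynomials are given explicitly by \eqref{eq:f} below.

\begin{theorem}\label{th:1}
We have
\[
1+(1+qz)\sum_{|\alpha|\ge1}u_\alpha(q,z)p_\alpha=
\prod_{r\ge1}\ \prod_{k\ {\rm even}}\left(\frac{1+q^{k+1}zp_r}{1-q^kp_r}\right)^{g_{r,k}}
\prod_{k\ {\rm odd}}\left(\frac{1+q^{k}p_r}{1-q^{k+1}zp_r}\right)^{g_{r,k}}.
\]
\end{theorem}

Thibon's main theorem is the case $q=z=1$, and his $q$-analogue is the case $z=1$. Theorem~\ref{th:1} is implicit in Gannon's structure theory \cite{Ga} (see also \cite[\S5.5]{Kh}). Its interest is that the parameter $z$ uncovers a symmetry.

\begin{corollary}\label{cor:odd}
If $\alpha$ has $\ell$ parts, all odd, then the coefficient of $z^j$ in $u_\alpha(q,z)$ is unimodal and symmetric about $(n-\ell)/2+j$.
\end{corollary}

For example, $u_{(5,5)}(q,z)=(q^3+2q^4+q^5)+z(q^3+q^4+q^5+q^6+q^7)$. A sum of such slices need not be unimodal, since their centers differ. Our main result is the following.

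\begin{theorem}\label{th:main}
There is an absolute constant $n_0$ such that $u_\alpha(q)$ is unimodal whenever the parts of $\alpha$ greater than $4$ have sum at least $n_0$.
\end{theorem}

Nothing is assumed about the number, sizes or multiplicities of these parts. Parts at most $4$ only multiply $u_\alpha(q)$ by a monomial and a power of $1+q$, which preserves unimodality. Hence:

\begin{corollary}
Only finitely many partitions without parts $1,2,3,4$ violate the conjecture of \cite{AHR}, and every counterexample arises from one of them by adding such parts.
\end{corollary}

We have not computed $n_0$, so the conjecture remains open for this finite set.

\section{Background}

We write $P[k]$ for the coefficient of $q^k$ in a Laurent polynomial $P$, and $\Delta P[k]=P[k+1]-P[k]$. If the coefficients are nonnegative, the \emph{law} of $P$ is $k\mapsto P[k]/P(1)$. Such a $P$ is \emph{centered at} an integer $c$ if it is unimodal and symmetric about $c$. A product of centered polynomials is centered at the sum of the centers. In estimates, $c$ and $C$ denote positive constants which may change from line to line.

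We regard $A\in\NN[q]$ as an alphabet with $A[k]$ letters of weight $k$, called even or odd according to the parity of $k$. Put
\[
\sum_{s\ge0}H_s(A)t^s=\prod_{k\ {\rm even}}(1-q^kt)^{-A[k]}\prod_{k\ {\rm odd}}(1+q^kt)^{A[k]}.
\]
Thus $H_s(A)$ counts by weight the \emph{admissible} multisets of $s$ letters, in which no odd letter is repeated. For $k$ even, we call $q^k+q^{k+1}+q^{k+2}$ a \emph{triple}. It satisfies
\begin{equation}\label{eq:triple}
H_l(q^k+q^{k+1}+q^{k+2})=q^{kl}(1+q+\dots+q^{2l}).
\end{equation}

\begin{theorem}[Thibon {\cite[Theorem 4.1]{Th}}]
We have $(1+q)u_\alpha(q)=\prod_rE_{r,a_r}$, where $E_{r,s}=H_s(f_r)$ and
\begin{equation}\label{eq:f}
f_r=(1+q)g_r=\frac1r\sum_{d|r}\mu(d)\bigl(1-(-q)^d\bigr)^{r/d}.
\end{equation}
\end{theorem}

For $s\ge1$ put $M_{r,s}=E_{r,s}/(1+q)=u_{(r^s)}(q)$. One finds $M_{1,s}=1$, $M_{2,s}=M_{3,s}=q^{2s-1}$ and $M_{4,s}=sq^{2s-1}(1+q)$. This justifies the remark above on parts at most $4$.

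\begin{theorem}[Adin--Heged\"us--Roichman {\cite[\S5]{AHR}}]\label{th:AHR}
Each $g_r$ is unimodal.
\end{theorem}

For $r\ge3$, the extreme terms of $g_r$ are $q$ and $q^{r-2}$. Hence $f_r[k]\ge1$ for $1\le k\le r-1$, and $f_r[k]\ge2$ for $2\le k\le r-2$.

Log-concave sequences are understood to have no internal zeros. We use three standard facts.
\begin{itemize}
\item A product of log-concave polynomials is log-concave, and the product of a log-concave and a unimodal polynomial is unimodal \cite{KG}.
\item Log-concave integer laws which are asymptotically normal, with variance tending to infinity, satisfy the local limit theorem \cite{Be}.
\item Strongly log-concave densities, namely $e^{-c|x|^2}$ times a log-concave function, are preserved by independent products and surjective linear maps \cite{SW}.
\end{itemize}

\begin{lemma}\label{lem:inv}
Consider a sequence of Laurent polynomials $P$ with nonnegative coefficients and $P(1)=1$, and of numbers $\lambda\to\infty$, with $|P(e^{iu})|\le C(1+\lambda|u|)^{-4}$ on $[-\pi,\pi]$. Let $l\in\{0,1,2\}$.

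{\rm(a)} If the laws, shifted by $x_*$ and divided by $\lambda$, converge weakly, then the limit has a density $p$ with $p^{(l)}$ bounded and uniformly continuous, and
$\lambda^{l+1}\Delta^lP[x]=p^{(l)}((x-x_*)/\lambda)+o(1)$ uniformly in $x$.

{\rm(b)} If $P=(1+q)Q/2$ and $Q$ has nonnegative coefficients, then $\Delta^lQ[x]-\Delta^lP[x]=o(\lambda^{-l-1})$ uniformly in $x$.
\end{lemma}

\begin{proof}
Part (a) is Fourier inversion and dominated convergence. For (b), $|(Q-P)(e^{iu})|$ is at most $\min(2,|P(e^{iu})\tan(u/2)|)$. Its integral against $|u|^l$ is $O(\lambda^{-l-2}+\lambda^{-4}\log\lambda)$.
\end{proof}

\section{Proof of Theorem \ref{th:1} and of its corollary}

\subsection{The product formula}

We use itineraries, as in \cite{MT,Ga}. A \emph{split} permutation is a pair $(\sigma,b)$ with $\sigma$ increasing on $[1,b]$ and decreasing on $[b+1,n]$. Label the points of these intervals $L$ and $R$ respectively. Give the pair the weight $q^{n-b}z^{j}p_\alpha$, where $j$ counts the cycles $C$ with $\sigma^{-1}(\max C)>b$. Each $\sigma\in U_n$ has two splits, $b=m$ and $b=m-1$, so the left side of Theorem~\ref{th:1} enumerates split permutations. The weight is the product of the weights of the split cycles obtained by restriction.

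The itinerary of a point is the sequence of labels along its orbit. Order itineraries lexicographically, reversing the comparison when the common prefix has an odd number of $R$'s. Then the itinerary is a weakly increasing function of the point. For a primitive word $w$ of length $d$, the points with itinerary $w^\infty$ thus form an interval $I_w$. The map $\sigma$ sends it onto the interval of the rotated word, increasingly or decreasingly according to the first letter of $w$. So $(\sigma,b)$ is determined by the numbers $|I_w|$, one for each primitive necklace. Every finitely supported choice occurs, as one sees by arranging the intervals in order.

If $w$ has an even number of $R$'s, then $\sigma^d$ is the identity on $I_w$, giving $|I_w|$ cycles of length $d$. Otherwise it reverses $I_w$, giving any number of cycles of length $2d$ and at most one of length $d$. Hence split permutations correspond to multisets of split cycles in which those with an odd number of $R$'s are not repeated. A unimodal $r$-cycle $\gamma$ has two splits, of weights $q^{k(\gamma)}p_r$ and $q^{k(\gamma)+1}zp_r$. The formula follows. \qed

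\subsection{Centered slices}

Part (i) of the next lemma is an instance of Stanley's use of orthosymplectic superalgebras \cite{St}. We combine his method with the Koszul complex.

\begin{lemma}\label{lem:osp}
Let $W=W_1+\dots+W_p$, with $W_i\in\NN[q]$ centered at $c_i$. Call the $W_i$ and the $qW_i$ the \emph{pieces}, and let $c_P$ be the center of a piece $P$. Fix $s\ge1$. For a distribution $\omega=(s_P)$ of $s$ among the pieces, put $J(\omega)=\sum s_Pc_P$, and let
\[
\Phi_j=q^{-j}\sum_{J(\omega)=j}\ \prod_PH_{s_P}(P).
\]
Then {\rm(i)} $H_{s_P}(P)$ is centered at $s_Pc_P$, and {\rm(ii)} $\Phi_j=\Psi_j+\Psi_{j-1}$, where the $\Psi_j$ are centered at $0$ (or zero). In particular,
\[
H_s((1+q)W)=\sum_jq^j\Phi_j=(1+q)\sum_jq^j\Psi_j.
\]
\end{lemma}

\begin{proof}
Take the rational superspace with basis the letters of the pieces. The \emph{degree} of a letter is its weight minus the center of its piece. Cut each $W_i$ into strings $v_{-l},\dots,v_l$, indexed by degree. Define odd operators by $ev_y=v_{y+1}$, $ev_l=0$ and $fv_y=b_yv_{y-1}$, where $b_{-l}=0$ and $b_{y+1}=y-b_y$. Since $\sum_{|y|\le l}(-1)^yy=0$, we get $b_{l+1}=0$. So $ef+fe$ is multiplication by the degree.

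Let $v'$ be the copy of $v$ in $qW_i$. Put $ev'=-(ev)'$, $fv'=-(fv)'$, $dv=v'$ and $dv'=0$. Extend $e,f,d$ to odd derivations of the supersymmetric algebra. Then $ef+fe$ is still the degree, $d^2=0$, and $d$ anticommutes with $e$ and $f$. The operators $e,f$ preserve $\omega$, while $d$ preserves the degree and raises $J$ by one.

The operator $e$ is injective in each degree $y<0$. Indeed, if $ev=0$, induction gives $ef^{2l}v=-lf^{2l-1}v$ and $ef^{2l+1}v=(y-l)f^{2l}v$. If $v\ne0$, no $f^lv$ could vanish, which is impossible in finite dimension. The character of each $\omega$-component is symmetric, because reflection about an integer preserves parity. This proves (i).

The odd derivation $d^*$ with $d^*v'=v$, $d^*v=0$ satisfies $dd^*+d^*d=s$ on the $s$-th symmetric power. So $d$ is exact there. If $\Psi_j$ is the character of the image under $d$ of the component $J=j$, then $\Phi_j=\Psi_j+\Psi_{j-1}$. By induction on $j$, $\Psi_j$ is symmetric. It is unimodal because this image is stable under $e$.
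\end{proof}

For odd $r$, \eqref{eq:f} and Theorem~\ref{th:AHR} show that $g_r$ is centered at $(r-1)/2$. By Theorem~\ref{th:1}, $(1+qz)u_\alpha(q,z)$ is the product over $r$ of $\sum_jz^jH_{a_r-j}(g_r)H_j(qg_r)$. Apply (i) to every factor, and use (ii) to divide one of them by $1+qz$. This proves Corollary~\ref{cor:odd}.

\subsection{Pieces for all cycle lengths}

Put $N_r=2^r/r$, and let $K_r$ be the largest even integer below $r$. Call $A\in\NN[q]$ \emph{$r$-binomial} if $\deg A\le r$ and the coefficients of $rA-q^e(1+q)^d$ have $\ell^1$-norm at most $2^{2r/3}$, for some $e\ge0$ and $r-2\le d\le r-e$.

\begin{lemma}\label{lem:pieces}
{\rm(a)} For large odd $r$, $g_r$ is $r$-binomial and $|g_r(-1)|\le1$.

{\rm(b)} For large even $r$, $g_r=A+qA'$, where $A,A'$ are $r$-binomial and centered at $r/2-1$, and $|A(\pm1)-A'(\pm1)|\le1$.

{\rm(c)} For every $r\ge7$, $g_r$ is a sum of elements of $\NN[q]$ centered at points of $[3,K_r-2]$.
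\end{lemma}

\begin{proof}
Let $t_d=\mu(d)(1-(-q)^d)^{r/d}$. For (a), the terms $t_d/(1+q)$ with $d>1$ have total norm at most $r^22^{r/2}$, and $g_r(-1)=f_r'(-1)=\mu(r)$.

(b) The polynomial $t_d$ is symmetric about $r/2$ if $r/d$ is even, and antisymmetric otherwise. Define
\[
rA,\ rA'=\sum_{r/d\ {\rm even}}\frac{t_d}{(1+q)^2}\ \pm\sum_{r/d\ {\rm odd}}\frac{t_d}{1-q^2},
\]
with the plus sign for $A$. These are polynomials symmetric about $r/2-1$, and $A+qA'=g_r$. They have integer coefficients, since $(1-q^2)A=g_r(q)-q^rg_r(1/q)$. The term $d=1$ is $(1+q)^{r-2}$, and the others have total norm at most $r^32^{r/2}$. At $q=\pm1$ only $d=r$ contributes to $A-A'$, and it gives $\mu(r)$.

Both constant terms vanish. It remains to see that the coefficient of $q^k$ in $r(1-q)A$ and in $r(1-q)A'$ is positive for $1\le k<r/2$. The term $d=1$ contributes
\[
\binom rk\frac{(r-k)(r-1-2k)}{r(r-1)}.
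\]
The others contribute at most $D(r)(2k+1)(k+1)\binom{r/2}{\lfloor k/2\rfloor}$ in absolute value, where $D(r)=o(r)$ is the number of divisors of $r$. Since $\binom rk\ge\binom{r/2}{\lfloor k/2\rfloor}\binom{r/2}{\lceil k/2\rceil}$, the ratio of the two is at least
\[
c\binom{r/2}{\lceil k/2\rceil}\frac{r-1-2k}{rk^2D(r)}.
\]
This is at least $cr/D(r)$ for $k\le r/4$, and exponentially large for $k>r/4$.

(c) For odd $r$ take $g_r$ itself. For $r=8$ the coefficient list of $g_r$ is the sum of $(1,2,2,2,1)$ centered at $3$ and the same list centered at $4$. For $r=10$ it is the sum of $(1,3,6,6,6,3,1)$ centered at $4$ and $(1,2,6,7,6,2,1)$ centered at $5$.

Let $r\ge12$ be even. By \eqref{eq:f}, $rf_r[3]$ and $rf_r[r-3]$ are at most $\binom r3$, while $rf_r[4]$ and $rf_r[r-4]$ are at least $\binom r4-\binom{r/2}2\ge\binom r3$. Hence $g_{r,2}\le g_{r,4}$ and $g_{r,r-3}\le g_{r,r-5}$. By unimodality we can cover the letters of weights $1,2$ by strings with weights $[1,5]$ and $[2,4]$. Likewise we cover those of weights $r-3,r-2$ by strings $[r-6,r-2]$ and $[r-5,r-3]$. Take the remaining letters singly.
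\end{proof}

\section{Proof of Theorem \ref{th:main}}

Near the mode we use local limit theorems. In the tails, where these say nothing, we use the exact signs supplied by Lemma~\ref{lem:osp}.

\subsection{Limit laws}

\begin{lemma}\label{lem:fixed}
Fix $r\ge5$. As $s\to\infty$, the law of $E_{r,s}$, divided by $s$, tends to that of a variable $Z_r$ with support $[2,K_r]$ and a strongly log-concave density. If $r\ge7$, then $|E_{r,s}(e^{iu})|\le C_r(1+s|u|)^{-4}E_{r,s}(1)$ on $[-\pi,\pi]$.
\end{lemma}

\begin{proof}
An admissible multiset contains boundedly many odd letters. Given these, the multiplicities of the even letters form a uniform weak composition of $s-O(1)$. So $Z_r=\sum_{k\ \rm even}kx_k$, where $(x_k)$ has the Dirichlet density proportional to $\prod x_k^{f_r[k]-1}$. This density is strongly log-concave in the coordinates $x_k$, $k<K_r$, since $f_r[k]\ge2$ for these $k$.

For $r\ge7$, the alphabet $f_r$ contains four disjoint triples. Indeed, $f_7$ has coefficients $1,3,5,5,3,1$, and $f_r[2],f_r[3],f_r[4]\ge4$ for $r\ge8$. At $q=e^{iu}$, \eqref{eq:triple} has modulus at most $\pi/|u|$. If $f_r$ has $B$ even letters, it follows that $|E_{r,s}(e^{iu})|=O(u^{-4}s^{B-5})$, whereas $E_{r,s}(1)\asymp s^{B-1}$.
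\end{proof}

\begin{lemma}\label{lem:gauss}
Let $A$ be $r$-binomial, let $s\ge1$, let $\xi$ have the law of $H_s(A)$, and put $\tau^2=rs(1+s/N_r)$. As $r\to\infty$, uniformly in $A$ and $s$, the variable $\xi$ is asymptotically normal, $\Var\xi\asymp\tau^2$, $\EE(\xi-\EE\xi)^4=O(\tau^4)$, and
\begin{equation}\label{eq:fourier}
|\EE e^{iu\xi}|\le(1+c\tau^2u^2)^{-2}\qquad(|u|\le\pi).
\end{equation}
\end{lemma}

\begin{proof}
The first three assertions imply that, for every fixed $K$,
\begin{equation}\label{eq:log}
\log\EE e^{iu\xi}=iu\EE\xi-\tfrac12(1+o(1))u^2\Var\xi\qquad(\tau|u|\le K).
\end{equation}
So it suffices to prove \eqref{eq:fourier} with $C(1+\tau|u|)^{-4}$ on the right. Write $N=N_r$.

\emph{Case $s\le2^{r/30}$.} Among admissible multisets, and among words of length $s$, the proportion with a repeated letter is $O(s^2/N)$. The weight of a random letter is within $O(2^{-r/3})$ of a shifted binomial in total variation. Hence $\xi$ is within $O(2^{-3r/10})$ of a shifted binomial law with parameters $ds$ and $1/2$. Since $\xi\in[0,rs]$ and $(rs)^42^{-3r/10}\to0$, all assertions follow.

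\emph{Case $s>2^{r/30}$.} Give the letters independent multiplicities: geometric of ratio $\rho$ for even letters, and Bernoulli of odds $\rho$ for odd ones. Let $S$ be their sum and $X$ the total weight. Choose $\rho<1$ with $\EE S=s$. Then $\xi$ is $X$ conditioned on $S=s$.

There are $\asymp N$ letters of each parity, so $\rho/(1-\rho)\asymp s/N$. Put $v=\rho/(1-\rho)^2$ and $y=N\rho\asymp\min(s,N)$. Then $y\ge c2^{r/30}$, and
\[
V:=\Var S\asymp Nv=y/(1-\rho)^2\asymp\tau^2/r .
\]
The law of $S$ is log-concave with Lyapunov ratio $O(y^{-1/2})$. Hence $\PP(S=s)\sim(2\pi V)^{-1/2}$.

Put $h=\lfloor\sqrt r\rfloor$. Every weight within $5h$ of $r/2$ is carried by at least $cN/h$ letters. So we can choose three mutually disjoint families, each with at least $cN$ members: even letters; pairs of even letters whose weights differ by $2h$; and triples.

Let letter $\iota$ have weight $k_\iota$, and let $v_\iota\le v$ be the variance of its multiplicity. Put $\kappa=\sum v_\iota k_\iota/V$ and $\tau_0^2=\sum v_\iota(k_\iota-\kappa)^2$. The pairs give $\tau_0^2\ge crNv$. Replacing $\kappa$ by $r/2$ gives $\tau_0^2\le CrNv$. So $\tau_0\asymp\tau$.

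Fix a real $\theta$ and tilt the measure by $e^{\theta(X-\kappa S)/\tau_0}$. Each parameter $\rho$ is multiplied by $1+o(1-\rho)$, because $r/((1-\rho)\tau_0)=O(\sqrt{r/y})$. The $l$-th cumulant of a multiplicity is $O(v_\iota(1-\rho)^{2-l})$ for $l=2,3$. Taylor's formula therefore gives
\[
\log\EE e^{\theta(X-\kappa S)/\tau_0}=\theta\,\EE(X-\kappa S)/\tau_0+\theta^2/2+o(1).
\]
Since $S$ and $X-\kappa S$ are uncorrelated, the tilt moves the mean of $S$ by $O(1/(1-\rho))=o(\sqrt V)$. It multiplies the variance by $1+o(1)$. So the tilted probability of $S=s$ is again $\sim(2\pi V)^{-1/2}$. Consequently the moment generating function of $(\xi-\EE X)/\tau_0$ tends to $e^{\theta^2/2}$. This proves the first three assertions.

For the last one, start from
\[
|\EE e^{iu\xi}|\le C\sqrt V\int_{-\pi}^{\pi}|\EE e^{ibS+iuX}|\,db .
\]
The integrand is a product over letters. An even letter of weight $k$ contributes the factor $(1+4v\sin^2\frac{b+ku}2)^{-1/2}$. By H\"older's inequality, the product over the first family has integral $O(1/\sqrt{Nv})$, which cancels $\sqrt V$. We bound the other two families independently of $b$.

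A pair contributes at most $(1+2v\sin^2hu)^{-1/2}$. For $|u|\le1/h$, the pairs together thus contribute at most $(1+cvru^2)^{-cN}\le(1+c\tau^2u^2)^{-2}$.

By \eqref{eq:triple}, a triple contributes at most $\EE|D_L(u)|$. Here $D_l$ is the characteristic function of the uniform law on $2l+1$ consecutive integers, and $\PP(L=l)=(2l+1)\rho^l(1-\rho)^2/(1+\rho)$. We have $|D_l(u)|\le\pi/((2l+1)|u|)$, and $|D_l(u)|\le1-cu^2$ for $l\ge1$. So $\EE|D_L(u)|$ is at most $\pi(1-\rho)/|u|$, and also at most $e^{-c\rho u^2}$. For $|u|\ge1/h$, use the first bound on four triples and the second on the rest. The product is at most
\[
Cr^2(1-\rho)^4e^{-cy/r}\le C\tau^{-4}r^4y^2e^{-cy/r}\le C\tau^{-4}.\qedhere
\]
\end{proof}

The conclusions pass to sums of independent variables of this kind, all with $r\ge R\to\infty$, if $\tau^2$ is replaced by the sum of the $\tau^2$. Indeed, \eqref{eq:log} gives asymptotic normality, and \eqref{eq:fourier} is stable under products.

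\subsection{A criterion for monotone tails}

\begin{lemma}\label{lem:tail}
Given $c,C,\delta>0$, there is $\eta>0$ with the following property. Let $\Psi_j$ be Laurent polynomials with nonnegative coefficients, almost all zero. Put $\Phi_j=\Psi_j+\Psi_{j-1}$, $w(j)=\Phi_j(1)$ and $T(j)=\sum_{i\ge j}w(i)$. Suppose that, for some reals $\lambda,x_0,j_0$ and an integer $1\le h\le\eta\lambda$:
\begin{itemize}
\item[\rm(a)] $T(j+h)\le T(j)/2$ for $j\ge j_0$;
\item[\rm(b)] $\Delta\Psi_j[y]\le0$ for all $j$ and all $y\ge x_0$;
\item[\rm(c)] $|\Delta^l\Phi_j[y]|\le Cw(j)/\lambda^{l+1}$ for all $j,y$ and $l=1,2$;
\item[\rm(d)] $\Delta\Phi_j[y]\le-cw(j)/\lambda^2$ for all $j$ and $x_0+\delta\lambda\le y\le x_0+2\delta\lambda$.
\end{itemize}
Then $u=\sum q^j\Psi_j$ satisfies $\Delta u[m]\le0$ for $m\ge j_0+x_0+2\delta\lambda$.
\end{lemma}

\begin{proof}
Put $d_j=-\Delta\Psi_j[m-j]$ and $j_1=\lceil m-x_0-2\delta\lambda\rceil\ge j_0$. By (b), $d_j\ge0$ for $j<j_1$. Hence
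\[
-2\Delta u[m]\ \ge\ \sum_{j\ge j_1}(d_j+d_{j-1})
=-\sum_{j\ge j_1}\Delta\Phi_j[m-j]-\sum_{j\ge j_1}\Delta^2\Psi_{j-1}[m-j].
\]
Since $\Psi_{j-1}=\sum_{i\ge j}(-1)^{i-j}\Phi_i$, (c) and (a) bound the last sum in absolute value by $C\lambda^{-3}\sum_{j\ge j_1}T(j)\le2Ch\lambda^{-3}T(j_1)$.

Let $j_2$ be the least integer exceeding $m-x_0-\delta\lambda$. By (a), $T(j_2)\le\theta T(j_1)$ with $\theta=2^{-\lfloor(\delta\lambda-1)/h\rfloor}$. In the other sum, use (d) for $j<j_2$ and (c) for $j\ge j_2$. We obtain
\[
-2\lambda^2\Delta u[m]\ge\bigl(c(1-\theta)-C\theta-2C\eta\bigr)T(j_1),
\]
which is nonnegative for small $\eta$.
\end{proof}

Replacing $q$ by $1/q$ gives the corresponding statement for left tails.

\subsection{Partitions with large parts}\label{sec:large}

Let $\beta$ be a nonempty partition whose parts are all at least $R$, with multiplicities $a_r$. Put
\[
\tau^2=\tau(\beta)^2=\sum_rra_r(1+a_r/N_r)\ \ge R .
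\]
In this subsection $R$ is large and the constants do not depend on it. Apply Lemma~\ref{lem:osp} to every factor $E_{r,a_r}$. The pieces are $g_r,qg_r$ for odd $r$, and $A,qA,qA',q^2A'$ for even $r$, as in Lemma~\ref{lem:pieces}. Multiplying, and using (ii) on one factor, we get
\[
u_\beta=\sum_jq^j\Psi_j,\qquad(1+q)u_\beta=\sum_jq^j\Phi_j,\qquad\Phi_j=\Psi_j+\Psi_{j-1},
\]
with $\Psi_j$ centered at $0$.

In probabilistic terms, the law of $(1+q)u_\beta$ is that of $J+Y$. Here $J$ is determined by the random list $\omega$ of occupation numbers of all pieces, and the law of $\Phi_j$ is that of $Y$ given $J=j$. Given $\omega$, the variable $Y$ is a sum of independent symmetric variables covered by Lemma~\ref{lem:gauss}. Each $r$ has at most four pieces. So, uniformly in $\omega$, $Y$ has variance $\asymp\tau^2$, satisfies \eqref{eq:fourier}, and is asymptotically normal as $R\to\infty$.

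We claim that $J$ is much narrower. More precisely, for an integer $1\le h\le C\tau/\sqrt R$,
\begin{equation}\label{eq:J}
\EE(J-|\beta|/2)^2\le C\tau^2/R,\qquad
\PP(J\ge j+h)\le\tfrac12\PP(J\ge j)\quad(j\ge|\beta|/2),
\end{equation}
and likewise on the left.

For each $r$, let $P,P'$ be the pieces of lowest and highest center, with occupation numbers $s_P,s_{P'}$. The contribution of $r$ to $J-|\beta|/2$ is $(s_{P'}-s_P)/2$ for odd $r$, and $s_{P'}-s_P$ for even $r$. Condition on all the sums $s_P+s_{P'}$. The variables $s_{P'}$ are then independent. They are log-concave, because each sequence $s\mapsto H_s(P)(1)$ is log-concave.

By Lemma~\ref{lem:pieces}, the numbers of even letters in $P$ and $P'$ differ by at most one, and so do the numbers of odd letters. Given also how many odd letters of $P+P'$ are used, $s_{P'}$ is the sum of a beta-binomial and a hypergeometric variable, both with success probability $\frac12+O(1/N_r)$. Thus $s_{P'}-s_P$ has conditional mean $O(a_r/N_r)$ and conditional variance $O(a_r(1+a_r/N_r))$. Summing over $r$, with Cauchy--Schwarz for the means, gives the first bound in \eqref{eq:J}, even conditionally.

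Conditionally, $J$ is a constant plus $J_1+2J_2$, with $J_1,J_2$ independent and log-concave. The law of $\lfloor J_1/2\rfloor$ is log-concave too. So $J$ is within $1$ of a variable that is log-concave on a progression of step $2$. For the latter, the ratio of the tail at $j+h$ to the tail at $j$ is nonincreasing along the progression ($h$ even). By Chebyshev's inequality it is at most $1/2$ near $j=|\beta|/2-h/2$, for some $h=O(\tau/\sqrt R)$. Enlarging $h$ by a constant and averaging over the conditioning proves \eqref{eq:J}.

\begin{proposition}\label{prop:large}
There are $R\ge7$ and $c,\delta>0$ such that $u_\beta$ is unimodal for every nonempty $\beta$ whose parts are all at least $R$. Moreover, its law has second difference at most $-c/\tau^3$ for $|m-|\beta|/2|\le3\delta\tau$, and is monotone on each side of the interval $|m-|\beta|/2|\le2\delta\tau+2$.
\end{proposition}

\begin{proof}
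Choose $\delta$ so that $8\delta\tau$ never exceeds the standard deviation of $Y$ given $\omega$. By Lemma~\ref{lem:inv}(a), for large $R$ the conditional law of $Y$ has $l$-th differences $O(\tau^{-l-1})$ for $l=1,2$. Its first difference is at most $-c/\tau^2$ on $[\delta\tau,2\delta\tau]$, and its second difference is at most $-c/\tau^3$ on $[-4\delta\tau,4\delta\tau]$.

By \eqref{eq:J}, Lemma~\ref{lem:tail} applies with $\lambda=\tau$, $x_0=0$ and $j_0=|\beta|/2$ once $R$ is large. This gives the monotonicity. Next, $|J-|\beta|/2|\le\delta\tau$ except with probability $O(1/R)$. So the law of $J+Y$ has the required concavity, and Lemma~\ref{lem:inv}(b) transfers it to $u_\beta$. The three ranges overlap, whence unimodality.
\end{proof}

\subsection{The parts 5 and 6}

For these two lengths the Fourier bound of Lemma~\ref{lem:fixed} fails, and we use exact formulas instead.

\begin{lemma}\label{lem:5}
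The polynomial $M_{5,s}$ is unimodal. Let $P$ have nonnegative coefficients and $P(1)=1$. Then $PM_{5,s}$ is unimodal in each of the following cases:

{\rm(a)} $P$ is fixed and has no internal zeros, and $s$ is large;

{\rm(b)} $s\ge2$, $P$ is unimodal, $P/(1+q)$ has nonnegative coefficients, and some coefficient of $P$ is at least $4/(2s-1)$.
\end{lemma}

\begin{proof}
We have $f_5=q+2q^2+2q^3+q^4$, and partial fractions in $t$ give
\begin{align*}
q^{1-2s}M_{5,s}&=1+\frac{s(1+q)}{1-q}-\frac{(1-q^{2s})(1-q+q^2)}{(1-q)^2}\\
&=s+\sum_{i=1}^{2s-1}(2s-i)q^i+q^{2s}.
\end{align*}
So $u=q^{1-2s}PM_{5,s}$ satisfies
\[
\Delta u[m]=sP[m+1]+(s-1)P[m]-\sum_{i=1}^{2s-2}P[m-i]-P[m-2s].
\]
In case (a), this is positive when $m+1$ is in the support of $P$, and nonpositive when $m>\deg P$.

In case (b), let $m_0$ be a mode of $P$. Clearly $\Delta u[m]\ge0$ for $m<m_0$. It suffices to show that $m\ge m_0$ and $\Delta u[m+1]>0$ imply $\Delta u[m]>0$. The hypothesis gives
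\begin{equation}\label{eq:5}
(2s-1)P[m+1]>P[m+1-2s]+\sum_{i=0}^{2s-3}P[m-i].
\end{equation}
This forces $m+1-2s<m_0$. So $P[m-2s]\le P[m+1-2s]$, and
\[
\Delta u[m]-\Delta u[m+1]\ge P[m]-P[m-2s+2].
\]
If the right side were negative, then $P[m-i]\ge e:=P[m]$ for $0\le i\le2s-2$, so $e\le1/(2s-1)$. Every term on the right of \eqref{eq:5} would be less than $2e$. Since $P/(1+q)$ has nonnegative coefficients, $P[m-2s+2]$ is at most the sum of its two neighbours. Thus $P[m_0]<4e$, a contradiction.
\end{proof}

Case (a) applies to the law of any product of polynomials $E_{r,s}$ with $r\ge5$. Indeed, in an admissible multiset that is not of maximal weight, some letter can be replaced by one of the next weight. To see this, note that a letter of weight $k\le r-2$ is blocked only if $k+1$ is odd and all letters of weight $k+1$ are present. One of those can then move up, unless $k+1=r-1$.

\begin{lemma}\label{lem:6}
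For large $s$, $M_{6,s}$ is log-concave. For any fixed $P$ with nonnegative coefficients, $PM_{6,s}$ is unimodal for large $s$.
\end{lemma}

\begin{proof}
Here $f_6=q+3q^2+3q^3+2q^4+q^5$. Write $M_{6,s}=\sum_{i=0}^{2s+1}t_iq^{4s-i}$ and $v=1/q$. Then $\sum t_iv^i$ is the coefficient of $y^s$ in
\[
\frac v{1+v}\cdot\frac{(1+y/v)(1+vy)^3(1+v^3y)}{(1-y)^2(1-v^2y)^3}.
\]
The pole $y=v^{-2}$ contributes $O(v^{2s-1})$, and the pole $y=1$ contributes
\[
\frac{s(1+v^3)}{(1-v)^3}+\frac v{(1-v)^2}-\frac{3v(1-v+v^2)}{(1-v)^4}.
\]
So $t_0=s$, and $t_i=F(i):=s(i^2+2)-(i^3+3i)/2>0$ for $1\le i\le2s-2$. We get $t_1^2-t_0t_2=3s^2-5s+4>0$. For $2\le i\le2s-3$ and $l=2s-i$,
\[
t_i^2-t_{i-1}t_{i+1}=\frac{i^2l^2}2-\frac{5l^2}4-\frac{il}2+\frac{i^4}4+4>0 .
\]

At the other end, all but boundedly many letters have weight $2$, and these can be chosen in about $s^2/2$ ways. So $t_{2s+1},t_{2s},\dots,t_{2s-3}$ are asymptotic to $s^2/2$ times the first five coefficients of $(1+q)^3(1+q^3)/(1-q^2)^2$. These are $1,3,5,8,12$, a strictly log-concave sequence. This proves the first assertion.

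The mode is at $i=4s/3+O(1)$, and $F$ is concave for $i>2s/3$. Hence $PM_{6,s}$ is concave within any fixed distance of this mode, and monotone beyond a distance depending only on $P$.
\end{proof}

\subsection{End of the proof}

Fix $R$ as in Proposition~\ref{prop:large}. We may assume that $\alpha$ has no part less than $5$. Let $\beta$ consist of its parts that are at least $R$, and put $\tau=\tau(\beta)$, with $\tau=0$ if $\beta$ is empty. Put
\[
s=\sum_{5\le r<R}a_r,\qquad s'=\sum_{7\le r<R}a_r,\qquad Q=\prod_{5\le r<R}E_{r,a_r}.
\]
It suffices to show that every sequence of distinct such partitions has a subsequence on which $u_\alpha$ is unimodal. Along the sequence, $s+\tau\to\infty$. We pass to subsequences freely, and there are three cases.

\medskip\noindent\emph{Case 1: $s=O(\tau)$.} Here $u_\alpha=Qu_\beta$. Center at $|\beta|/2$ and rescale by $\tau$. By \S\ref{sec:large} and Lemma~\ref{lem:inv}, we may assume that the law of $u_\beta$ converges, with its first two differences, to a $C^2$ density $p_2$. By Proposition~\ref{prop:large}, $p_2$ is unimodal with a unique mode $m_2$, and $p_2''(m_2)<0$. The rescaled modes of $u_\beta$ tend to $m_2$.

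We may also assume that $a_r/\tau\to b_r$ for $r<R$. The rescaled law of $Q$ tends to that of $Z=\sum b_rZ_r$, with independent $Z_r$. The rescaled ends of its support tend to the ends $x_-,x_+$ of the support of $Z$. By Lemma~\ref{lem:inv}, the law of $u_\alpha$ converges with its first two differences to $p(x)=\EE\,p_2(x-Z)$.

Since $u_\beta$ is unimodal, $u_\alpha$ is monotone on each side of an interval whose rescaled limit is $m_2+[x_-,x_+]$. If $x_-=x_+$, then $u_\alpha$ is concave near this point, and we are done.

Otherwise $Z$ has a strongly log-concave density $p_1$, and $p'(m_2+x_-)>0>p'(m_2+x_+)$. We adapt Ibragimov's argument \cite{Ib}. Suppose that $p'(x)=0$, with $y_0=x-m_2\in(x_-,x_+)$. Let $\theta$ be a supergradient of $\log p_1$ at $y_0$. Integrating by parts,
\[
p''(x)=p''(x)-\theta p'(x)=\int p_2'(x-y)\,e^{\theta y}\,d\bigl(e^{-\theta y}p_1(y)\bigr).
\]
On its support, $e^{-\theta y}p_1(y)$ increases strictly before $y_0$ and decreases strictly after it. The factor $p_2'(x-y)$ is nonpositive before $y_0$, nonnegative after it, and nonzero in a punctured neighbourhood of $y_0$. Hence $p''(x)<0$.

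So $p$ has exactly one critical point in the interval, and it is a nondegenerate maximum. Eventually $u_\alpha$ is concave near that point, increasing before it and decreasing after it. Thus it is unimodal.

\medskip\noindent\emph{Case 2: $\tau=o(s)$ and $s=O(s')$.} Now rescale by $s$, and assume $a_r/s\to b_r$. Then $b_{r_*}>0$ for some $7\le r_*<R$. By Lemmas~\ref{lem:fixed} and~\ref{lem:inv}, the law of $Q$ converges with its first two differences to a strongly log-concave $C^2$ density $p_1$, with support $[x_-,x_+]$. So does the law of $u_\alpha$ shifted by $|\beta|/2$, since $\tau=o(s)$. The only critical point $m_1$ of $p_1$ in $(x_-,x_+)$ is a nondegenerate maximum. So $u_\alpha$ is eventually unimodal on any fixed compact subinterval of $(x_-,x_+)$. It remains to treat the tails, and by symmetry we consider the right one.

Choose $x_0$ and $\delta$ with $\max(m_1,x_+-b_{r_*})<x_0<x_0+4\delta<x_+$. For $r\ge7$, Lemmas~\ref{lem:osp} and~\ref{lem:pieces}(c) write $E_{r,a_r}$ and $M_{r,a_r}$ as sums of polynomials centered in $[3a_r,(K_r-1)a_r]$. For $r=5,6$, use the decomposition into monomials. It follows that $Q$ and $Q/(1+q)$ are eventually sums of polynomials centered at points below $x_0s$. If $\beta$ is empty, then $u_\alpha=Q/(1+q)$ is nonincreasing beyond $x_0s$, as required.

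Otherwise apply Lemma~\ref{lem:tail} to the polynomials $Q\Psi_j$, with $\Psi_j$ as in \S\ref{sec:large}. Take $\lambda=s$, $j_0=|\beta|/2$, and $x_0s$ in place of $x_0$. Condition (a) holds with $h=o(s)$ by \eqref{eq:J}, and (b) follows from the decomposition of $Q$. The laws of the $\Phi_j$ have mean $0$ and variance $o(s^2)$, uniformly in $j$. So the laws of the $Q\Phi_j$ converge with their first two differences to $p_1$, uniformly in $j$. This gives (c), and also (d), since $p_1'<0$ on $[x_0+\delta,x_0+2\delta]$. Hence $u_\alpha$ is nonincreasing beyond $|\beta|/2+(x_0+2\delta)s$.

\medskip\noindent\emph{Case 3: $\tau+s'=o(a_5+a_6)$.} Suppose first that $a_6$ is bounded, and let $\gamma$ be $\alpha$ without its parts $5$. If $\gamma$ is empty, then $u_\alpha=M_{5,a_5}$ is unimodal. Otherwise $u_\alpha=(1+q)u_\gamma M_{5,a_5}$. If $\gamma$ is constant along a subsequence, apply Lemma~\ref{lem:5}(a). If not, the sequence of the $\gamma$ falls under Case 1 or Case 2, so we may assume $u_\gamma$ unimodal. The law of $(1+q)u_\gamma$ has standard deviation $O(\tau+s'+1)=o(a_5)$. Its largest value is therefore much greater than $1/a_5$, and Lemma~\ref{lem:5}(b) applies.

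Finally let $a_6\to\infty$, and let $\gamma$ be $\alpha$ without its parts $6$. If $\gamma$ is constant along a subsequence, use the second assertion of Lemma~\ref{lem:6}. If not, the cases already treated allow us to assume $u_\gamma$ unimodal. Then $u_\alpha=(1+q)M_{6,a_6}u_\gamma$ is unimodal by the first assertion. \qed

\section{Further comments}

\subsection{Asymptotics of the coefficients}

The same estimates decide when the position of the maximum is Gaussian.

\begin{proposition}
Let $\alpha$ run through a sequence of partitions. Let $m_\alpha$ and $\varsigma$ be the mean and standard deviation of the law of $u_\alpha(q)$, and assume $\varsigma\to\infty$. This law is asymptotically normal if and only if $a_r=o(\varsigma)$ for each fixed $r\ge5$. In that case, uniformly in $k$,
\[
u_\alpha[k]=\frac{u_\alpha(1)}{\varsigma\sqrt{2\pi}}\left(e^{-(k-m_\alpha)^2/2\varsigma^2}+o(1)\right).
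\]
\end{proposition}

\begin{proof}
If the condition holds, choose $R\to\infty$ so slowly that the factors $E_{r,a_r}$ with $r<R$ have total variance $o(\varsigma^2)$. By \eqref{eq:f}, $f_r$ is $r$-binomial for large $r$. Apply Lemma~\ref{lem:gauss} to the other factors, and then Lemma~\ref{lem:inv}.

If the condition fails, some subsequential limit has a convolution factor $bZ_r$ with $b>0$. By Cram\'er's decomposition theorem, this limit is not normal.
\end{proof}

\subsection{The remaining cases}

If $4\mid r$, then $f_r$ is centered at $r/2$, so $E_{r,s}$ is centered by Lemma~\ref{lem:osp}(i). The conjecture therefore holds, with no size condition, when $\alpha$ has a part at most $4$ and all its larger parts are multiples of $4$.

A full proof cannot rest on log-concavity of the individual factors, since $M_{5,s}$ ends with the coefficients $2,1,1$ for all $s\ge2$. Our argument uses compactness and gives no numerical value of $n_0$. An explicit value would turn what is left of the conjecture into a specific finite computation.

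\end{document}
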